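\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Polyhedra with optimal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct polyhedra in $\R^3$, other than prisms, whose billiard flow
satisfies the three dimensional form of the Veech dichotomy. In every
direction, every infinite trajectory is equidistributed in its closure,
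which is a closed curve, a flat surface, or the whole unfolding. Infinitely
many of these polyhedra have finite Veech group. Allowing a two-sided
mirror, we obtain examples in every dimension $d\geq 3$. We also show that,
in contrast with the plane, a table tiled by cubes need not have this
property.
\end{abstract}

\maketitle

\section{Introduction and Statement of results}

A {\em polycube} is a finite union $\cP$ of cubes of the standard unit
tiling of $\R^3$, with connected interior. A billiard trajectory in $\cP$
with initial velocity $v$ only assumes the velocities
$(\pm v_1,\pm v_2,\pm v_3)$. Gluing eight mirror images of $\cP$ along their
faces gives the {\em unfolding} $M_{\cP}$, in which the trajectory becomes a
straight line with velocity $v$. The unfolding is locally Euclidean away from
a singular set, which comes from the reflex edges of $\cP$. We call a forward
trajectory {\em infinite} if it never meets the singular set.

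For polygons, the best possible behavior was identified by Veech \cite{V89}:
in each direction, either all infinite trajectories are periodic or all are
equidistributed. This is known as the Veech dichotomy or, in McMullen's
terminology, as optimal dynamics. Veech proved it whenever the linear parts
of the affine automorphisms of the unfolding (the {\em Veech group}) form a
lattice in $\SL_2(\R)$. This covers every polygon tiled by unit squares, see
\cite{GJ}. The lattice property is not necessary. Smillie and Weiss \cite{SW}
found non-lattice surfaces with optimal dynamics, as covers of lattice
surfaces with a single branch point. Cohen and Weiss \cite{CW} realized such
covers by immersed polygons (`parking garages'), and asked for genuine
polygons.

We take up the corresponding question in higher dimensions. The example of
the cube shows that intermediate orbit closures must be allowed. We will say
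that a $d$-dimensional billiard table with unfolding $M$ has {\em optimal
dynamics} if for every $v\neq 0$ there is an integer $r$ such that every
infinite trajectory in $M$ with velocity $v$ has the following properties:
\begin{itemize}
\item its closure is a finite union of $r$-dimensional convex polytopes, and
is all of $M$ if $r=d$;
\item it is equidistributed with respect to the $r$-dimensional Lebesgue
measure on its closure.
\end{itemize}
For $d=2$ this is the Veech dichotomy, and for a box it is the theorem of
Kronecker and Weyl.

Beyond integrable tables little is known. The flow in a prism is a product,
and it can be studied through the eigenvalues of the flow in the base; see
Athreya, B\'edaride, Hooper and Hubert \cite{ABHH}. For general polycubes,
Beck, Chen and Yang proved that infinite trajectories are dense when the
coordinates of $v$ are rationally independent \cite{BCY2}. They asked whether
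such trajectories are equidistributed, and proved this for certain families
of manifolds tiled by cubes \cite{BCY1}. To our knowledge, optimal dynamics
has not been established for any non-integrable polyhedron which is not a
prism.

There are two difficulties. First, an affine automorphism permutes the
finitely many directions of singular edges, so the Veech group of a
non-integrable polyhedron is never a lattice, and Veech's argument is not
available. Second, when the coordinates of $v$ satisfy one rational relation,
$M_{\cP}$ decomposes into a continuous family of invariant surfaces. If there
are reflex edges in two directions, the singularities of these surfaces move
relative to one another. Typically they are not lattice surfaces, and one
needs the Veech dichotomy on each of them. In this paper we show:

\begin{thm}\label{thm: intro}
There are polycubes with optimal dynamics which are not prisms. Infinitely
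many pairwise non-similar ones have finite Veech group.
\end{thm}

The examples are explicit. For $n\geq 1$ let
$O_n=\{(x,y): n-1\leq \max(|x|,|y|)\leq n\}$, and let $\cP_n$ be the
polyhedron with four floors of height one whose floor plans, from bottom to
top, are
\begin{equation}\label{eq: floors}
O_n,\qquad O_n\cap\{y\geq 0\},\qquad O_n\cap\{x\geq0,\ y\geq 0\},\qquad
O_n\cap\{x\geq 0\}.
\end{equation}
Every $\cP_n$ has optimal dynamics. The polyhedron $\cP_1$ is a topological
ball made of nine cubes, with floor plans
\[
\begin{matrix}\blacksquare\,\blacksquare\\[-3pt]\blacksquare\,\blacksquare\end{matrix}
\qquad\quad
\begin{matrix}\blacksquare\,\blacksquare\\[-3pt]\square\,\square\end{matrix}
\qquad\quad
\begin{matrix}\square\,\blacksquare\\[-3pt]\square\,\square\end{matrix}
\qquad\quad
\begin{matrix}\square\,\blacksquare\\[-3pt]\square\,\blacksquare\end{matrix}
\]
Theorem \ref{thm: example} gives a larger class of examples.

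To reach all dimensions we allow a wall of zero thickness. Given
$a_1,\ldots,a_{d-1}\in(0,1)$, let $\cB(a_1,\ldots,a_{d-1})$ be the box
$[0,1]^{d-1}\times[-1,1]$, divided into two rooms by a partition in the
hyperplane $x_d=0$. The partition is open at points for which the number of
$i\le d-1$ with $x_i<a_i$ is odd, and is a two-sided mirror elsewhere. The
singular set now comes from the edges of the mirror. Systems of this kind
were studied by Beck and Chen \cite{BC}; see also \cite{CC}.

\begin{thm}\label{thm: boxes}
\begin{enumerate}
\item For every $d\geq3$ there is $C$ such that if $p_1,\ldots,p_{d-1}$ are
distinct primes larger than $C$, then $\cB(1/p_1,\ldots,1/p_{d-1})$ has
optimal dynamics.
\item For rational $a\in(0,1)$, the three dimensional table $\cB(a,a)$ does
not have optimal dynamics.
\end{enumerate}
\end{thm}

Part (2) is a quick consequence of a construction of Veech \cite{V69}. It
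shows that a tiling by cubes does not by itself give optimal dynamics, at
least when mirrors are allowed.

Our polyhedra unfold to towers of branched covers. As in \cite{SW,CW}, the
point is to have a single branch point: at each stage the branch locus embeds
in the base torus. On invariant surfaces this prevents essential curves from
being pinched when singularities collide, and Masur's criterion applies. In
totally irrational directions we replace renormalization by a computation of
the monodromy around long thin parallelograms. This argument is in the spirit
of \cite{V69} and of the splitting method of \cite{BCY1}.

We do not characterize the polycubes with optimal dynamics, nor do we answer
the question of \cite{BCY1} in general or the planar question of \cite{CW}.
We also do not know a non-integrable convex example which is not a product.

\section{Preliminaries}

In this section we describe the unfolding in coordinates and collect the
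tools we will need. We refer to \cite{MT} for translation surfaces.

Let $\T^d=(\R/2\Z)^d$. The tori $\{x_i=\varepsilon\}\subset\T^3$, with
$\varepsilon\in\{0,1\}$, will be called {\em walls}. The twelve circles in
which two walls meet are {\em edges}, and the eight points in which three
meet are {\em vertices}. Let $F=F_{\cP}$ be the set of cubes of a polycube
$\cP$. Each $c\in F$ has one face in a plane $x_i\equiv\varepsilon \bmod 2$.
Let $s_{i,\varepsilon}(c)$ be the cube on the other side of this face if that
cube belongs to $\cP$, and let $s_{i,\varepsilon}(c)=c$ otherwise.

The unfolding $M_{\cP}$ is obtained from $\T^3\times F$ by cutting along the
walls and regluing, so that crossing $\{x_i=\varepsilon\}$ changes the label
$c$ to $s_{i,\varepsilon}(c)$. The point $(x,c)$ represents the point $y\in c$
with $y_i\equiv\pm x_i \bmod 2$, and the signs record the signs of the
velocity. The projection $\pi:M_{\cP}\to\T^3$ is a covering away from the
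edges. The singular set is the set where $\pi$ is not a local homeomorphism.

Similarly, the unfolding of $\cB(a_1,\ldots,a_{d-1})$ is obtained from
$\T^d\times F$, where $F=\Z/2\Z$ is the set of rooms. There is one wall
$\{x_d=0\}$, and crossing it at $x$ adds
\begin{equation}\label{eq: cocycle}
\sum_{i=1}^{d-1}\one_{[-a_i,a_i)}(x_i)
\end{equation}
to the label.

The {\em rank} of $v\in\R^d$ is the dimension $r$ of the $\Q$-span of its
coordinates. The closure of $\R v$ in $\T^d$ is an $r$-dimensional subtorus
$H$, and we call its cosets {\em slices}. By the Kronecker--Weyl theorem,
every line with velocity $v$ is equidistributed in its slice. If $r=1$ then
all infinite trajectories are periodic, since $F$ is finite.

The following facts are well known.

\begin{prop}\label{prop: basics}
Let $v,e$ be a basis of $\R^2$, and for $T>0$ let $d_T$ be the flat metric in
which $Tv,\,T^{-1}e$ is orthonormal.
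\begin{itemize}
\item[(a)] Suppose a lattice $\Lambda\subset\R^2$ has no nonzero vector
parallel to $v$. Then there are $T_k\to\infty$ and linear maps $A_k$ with
$A_k\Lambda=\Z^2$, such that the pair $A_k(T_kv),\,A_k(T_k^{-1}e)$ converges
to a basis of $\R^2$.
\item[(b)] Let $X$ be a compact connected translation surface. Suppose there
are $T_k\to\infty$ and $\rho>0$ such that for every $k$, all closed curves of
$d_{T_k}$-length less than $\rho$ are null-homotopic in $X$. Then every
infinite trajectory with velocity $v$ is equidistributed in $X$.
\end{itemize}
\end{prop}

Statement (a) says that a geodesic ray with irrational endpoint does not
diverge in the modular surface. In (b), Mumford's compactness theorem shows
that the Teichm\"uller ray does not diverge in the moduli space of closed
Riemann surfaces, and the conclusion is Masur's criterion \cite{M},
\cite[\S3]{MT}. Note that short saddle connections are allowed in (b).

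The next two lemmas will be used in two situations: for a polycube with
$S=\T^3$, and for a partitioned box with $S$ a slice and $v_d\neq0$. For $w$
tangent to $S$, let $\Phi_w$ be the map of $S\times F$ which moves $x$ along
the segment to $x+w$ and changes the label at each wall. It preserves
Lebesgue measure, and it is defined and continuous outside a closed null set.
The first lemma is an argument of Furstenberg \cite{F}.

\begin{lem}\label{lem: Furstenberg}
If the flow $\Phi_{tv}$ is ergodic for Lebesgue measure on $S\times F$, then
every infinite trajectory over $S$ is equidistributed in $S\times F$.
\end{lem}

\begin{proof}
Let $\nu$ be a weak limit of the time averages along such a trajectory. It
projects to Lebesgue measure on $S$, so it is absolutely continuous. Thus
each $\Phi_{tv}$ is continuous $\nu$-almost everywhere, which implies that
$\nu$ is invariant. By ergodicity $\nu$ is normalized Lebesgue measure.
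\end{proof}

For $T>0$ and $h$ tangent to $S$, define permutations $m_{T,h}(x)$ of $F$ by
\[
\Phi_{-h}\circ\Phi_{-Tv}\circ\Phi_h\circ\Phi_{Tv}(x,c)=(x,\,m_{T,h}(x)c).
\]
So $m_{T,h}(x)$ is the monodromy around the boundary of the parallelogram
$x+[0,T]v+[0,1]h$.

\begin{lem}\label{lem: parallelogram}
Let $\varphi$ be a bounded measurable function on $S\times F$ which is
invariant under $\Phi_{tv}$. Then
\[
\int_S\sum_{c\in F}\big|\varphi(x,m_{T,h}(x)c)-\varphi(x,c)\big|^2\,dx
\longrightarrow0\quad\text{as } h\to0,
\]
uniformly in $T$.
\end{lem}

\begin{proof}
The four maps preserve measure and two of them fix $\varphi$. So the square
root of the integral is at most $2\|\varphi\circ\Phi_h-\varphi\|_2$. This
tends to zero, since $\Phi_h$ agrees with $(x,c)\mapsto(x+h,c)$ outside a set
of measure $O(|h|)$.
\end{proof}

We now describe the operation which produces our examples. The {\em bounding
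box} of a polycube $\cR$ is the smallest box with sides parallel to the axes
which contains $\cR$. Suppose that some edge of the bounding box meets $\cR$
in exactly one unit segment, and let $c_0$ be the cube of $\cR$ containing
this segment. Let $\Pi_1,\Pi_2$ be the planes of the two faces of the box
which meet along that edge, and let $\cR_j$ be the mirror image of
$\cR_0=\cR$ in $\Pi_j$. The three copies lie in three different quadrants
determined by $\Pi_1$ and $\Pi_2$, so
\[
\cP=\cR_0\cup\cR_1\cup\cR_2
\]
is a polycube. We call it a {\em tripling} of $\cR$.

\begin{prop}\label{prop: tripling}
Let $\cP$ be a tripling of $\cR$, and let $p:F_{\cP}\to F_{\cR}$ send each
cube to the cube of $\cR$ of which it is a copy. Then $p$ commutes with all
the $s_{i,\varepsilon}$, and so defines a branched cover
$M_{\cP}\to M_{\cR}$ of degree three. There is an edge $\sigma$ of $\T^3$
such that:
\begin{enumerate}
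\item The monodromy of a small loop around $\sigma$ permutes the three cubes
of $p^{-1}(c_0)$ cyclically.
\item If $x\in\T^3$ is not a vertex, then the fiber of $M_{\cR}$ over $x$
contains one branch point of $M_{\cP}\to M_{\cR}$ if $x\in\sigma$, and none
otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F_{\cP}=F_{\cR}\times\{0,1,2\}$. The reflections in $\Pi_1,\Pi_2$
preserve each family of planes $x_i\equiv\varepsilon\bmod2$. Two different
copies of $\cR$ share a square only when they are $\cR_0$ and $\cR_j$ and the
square lies in $\Pi_j$. Hence
$s_{i,\varepsilon}(c,\nu)=(s_{i,\varepsilon}c,\nu)$, unless the corresponding
face of $c$ lies in some $\Pi_j$. In that case $c$ is fixed and the
transposition $(0\,j)$ is applied to $\nu$. This proves the first assertion.

A point of $M_{\cR}$ over an edge, but not over a vertex, represents an
interior point of a unit segment $\ell$ of the cubical tiling. A small loop
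around the edge has monodromy $(ab)^2$, where $a,b$ are the two involutions
corresponding to the faces containing $\ell$. There are three cases.

If $\ell$ lies in neither $\Pi_1$ nor $\Pi_2$, then on the cubes adjacent to
$\ell$ the maps $a,b$ do not change $\nu$, so there is no branching. If
$\ell$ lies in exactly one of the planes, then on these cubes one of $a,b$
acts only on $\nu$ and the other only on $c$. So they commute, and again
there is no branching. If $\ell$ lies in both planes, then $c_0$ is the only
cube of $\cR$ adjacent to it, and $(ab)^2$ acts on $p^{-1}(c_0)$ as the
3-cycle $((0\,1)(0\,2))^{\pm2}$. By assumption this happens for a single
segment $\ell$. Taking for $\sigma$ the image of $\Pi_1\cap\Pi_2$ in $\T^3$,
we obtain (1) and (2).
\end{proof}

\section{Non-lattice dynamically optimal polyhedra}

Call a polycube {\em admissible} if it is obtained by finitely many
triplings from a polycube of the form $\cQ\times[0,1]$, where $\cQ$ is a
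union of unit squares. We will deduce Theorem \ref{thm: intro} from the
following result.

\begin{thm}\label{thm: example}
Every admissible polycube has optimal dynamics. The closure of an infinite
trajectory with velocity $v$ has dimension equal to the rank of $v$.
\end{thm}

We have already dealt with rank one. We treat rank two next.

Let $S$ be a two dimensional slice. For $l=1,2,3$, let $Z_l=Z_l(S)$ be the
finite set of points at which $S$ transversally crosses an edge parallel to
the $l$-th axis, and let $Z=Z_1\cup Z_2\cup Z_3$. Call $S$ {\em generic} if
it contains no vertex. An edge which meets $S$ non-transversally is contained
in $S$, along with its vertices. So for generic $S$ the map
$\pi^{-1}(S)\to S$ is a branched cover of surfaces, with branch points in $Z$.

\begin{lem}\label{lem: discs}
Let $\cP$ be admissible, let $S$ be generic, and let $\Delta\subset S$ be a
closed disc whose boundary avoids $Z$ and which contains at most one point of
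each $Z_l$. Then the preimage of $\Delta$ in $M_{\cP}$ is a disjoint union of
discs.
\end{lem}

\begin{proof}
A branched cover of a disc with at most one branch point is a disjoint union
of discs. For $\cQ\times[0,1]$ the maps $s_{3,\varepsilon}$ are trivial, so
all branch points lie in $Z_3$ and the lemma holds. Suppose it holds for
$\cR$, and let $\cP$ be a tripling of $\cR$. The disc $\Delta$ contains at
most one point of $\sigma$. By Proposition \ref{prop: tripling}(2), the discs
over $\Delta$ in $M_{\cR}$ contain at most one branch point of
$M_{\cP}\to M_{\cR}$ between them. So the lemma holds for $\cP$.
\end{proof}

\begin{prop}\label{prop: rank two}
Let $\cP$ be admissible and let $v$ have rank two. Then every infinite
trajectory with velocity $v$ is equidistributed, with respect to area, in a
finite union of convex polygons which contains it.
\end{prop}

\begin{proof}
Let $S$ be the slice over which the trajectory lies. We first associate to
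$S$ a compact translation surface $X$, possibly disconnected. If $S$ is
generic this is just $\pi^{-1}(S)$.

In general, only finitely many slices parallel to $S$ are not generic. So we
can fix $u$ such that $S+\eta u$ is generic for all small $\eta>0$. If
$K\subset S\sm Z$ is compact, then $K+\eta u$ avoids the edges for all small
$\eta>0$, and the covers of $K$ obtained by restricting $\pi$ to these
translates are identified with one another by moving along $u$. This defines
a finite cover of $S\sm Z$. Filling in the punctures gives a branched cover
$X\to S$.

Letting $\eta\to0$ gives a continuous map $\iota:X\to\pi^{-1}(S)$. It is a
translation on each of finitely many convex polygons, and is injective over
the complement of the edges. Near a nonsingular point of $\pi^{-1}(S)$, the
local inverse of $\pi$ gives a local section of $X\to S$. So our trajectory
is the image under $\iota$ of an infinite trajectory in $X$. It therefore
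suffices to check that each component of $X$ satisfies the hypothesis of
Proposition \ref{prop: basics}(b).

We claim that the conclusion of Lemma \ref{lem: discs} holds for $X\to S$.
Let $\Delta$ be a disc as in that lemma, and choose small disjoint closed
discs $\Delta_j$ in its interior, one around each point of $Z\cap\Delta$. As
$\eta\to0$ the points of $Z_l(S+\eta u)$ converge, bijectively, to those of
$Z_l(S)$. So for small $\eta>0$ the lemma applies to $\Delta+\eta u$ and to
each $\Delta_j+\eta u$. The covers $X$ and $\pi^{-1}(S+\eta u)$ agree over
$\Delta\sm\bigcup\Delta_j$, and both consist of discs over each $\Delta_j$.
Hence they are homeomorphic over $\Delta$, and the claim follows.

Now let $e$ be tangent to $S$ and independent of $v$, and take $T_k$ from
Proposition \ref{prop: basics}(a). The flat tori $(S,d_{T_k})$ converge to a
flat torus. Suppose $Z_l\neq\varnothing$, and let $i,j$ be the other two
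indices. Any two points of $Z_l$ differ by an element of the group
$\{h\in H:h_i,h_j\in\Z\}$, which is finite by transversality. Thus they
differ by a torsion element whose order is bounded independently of $k$. It
follows that there is $\rho>0$ such that, for all $k$, every $d_{T_k}$-ball
of radius $2\rho$ in $S$ is an embedded disc and contains at most one point
of each $Z_l$.

A closed curve in $X$ of $d_{T_k}$-length less than $\rho$ projects into a
ball of radius $\rho$. Enlarging the ball slightly, we may assume that its
boundary avoids $Z$. By the claim the curve lies in a disc in $X$, and so it
is null-homotopic.
\end{proof}

\begin{prop}\label{prop: rank three}
Let $\cP$ be admissible and let $v$ have rank three. Then every infinite
trajectory with velocity $v$ is equidistributed in $M_{\cP}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: Furstenberg} it is enough to prove that the flow is
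ergodic. We use induction on the number of triplings.

The unfolding of $\cQ\times[0,1]$ is $M_{\cQ}\times\R/2\Z$, where $M_{\cQ}$
is a connected square-tiled surface covering $\T^2$ with some degree $n$. The
flow with velocity $(v_1,v_2)$ on $M_{\cQ}$ is ergodic by \cite{V89,GJ}.
Suppose it has an eigenfunction with eigenvalue $e^{\pi i\lambda t}$. This
function has constant modulus, and its product over the fibers is a nonzero
eigenfunction on $\T^2$. Hence $n\lambda\in\Z v_1+\Z v_2$, and $\lambda$ is
not a nonzero integer multiple of $v_3$. So the two factors have no
nontrivial eigenvalue in common, and their product is ergodic.

Now let $\cP$ be a tripling of $\cR$, and suppose the flow on $M_{\cR}$ is
ergodic. Let $\varphi$ be a bounded invariant function on $M_{\cP}$. Its
average over the fibers of $p$ is invariant, hence constant. Subtracting this
constant, we may assume that $\varphi$ has sum zero on almost every fiber.
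The sum of $|\varphi|^2$ over a fiber is also invariant, so it is almost
everywhere equal to a constant $\kappa$. We must show that $\kappa=0$.

After permuting the coordinates, the edge $\sigma$ of Proposition
\ref{prop: tripling} is parallel to the third axis. Let $e_1=(1,0,0)$. Apply
Proposition \ref{prop: basics}(a) to the lattice $(2\Z)^2$ and the vectors
$(v_1,v_2),\,(1,0)$. For small $\eta>0$ put
\[
T=\eta T_k,\qquad \delta=\eta/T_k,\qquad D=[0,T]v+[0,\delta]e_1 .
\]
Let $E_k$ be the set of $x\in\T^3$ for which the parallelogram $x+D$ meets
the union of the edges exactly once, at an interior point of the
parallelogram which lies on $\sigma$ and is not a vertex. We claim that if
$\eta$ is small enough and $x$ is uniformly distributed in $\T^3$, then for
all large $k$
\begin{equation}\label{eq: isolate}
\operatorname{Prob}(x\in E_k)\geq \eta^2|v_2|/8 .
\end{equation}
We consider the three directions of edges in turn.

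The edges parallel to the third axis project to the four points of order at
most two in $\T^2$. By the choice of $T_k$, for small $\eta$ and large $k$
the projection of $x+D$ to $\T^2$ is embedded and contains at most one of
these points. Its area is $\eta^2|v_2|$, and $\T^2$ has area $4$. So with
probability $\eta^2|v_2|/4$ the parallelogram meets $\sigma$ exactly once, in
its interior, and misses the other three edges in this direction. This event
depends only on $(x_1,x_2)$.

The projection of $D$ along $e_1$ is a segment. So for almost every $x$ the
parallelogram misses all edges parallel to the first axis, and in particular
all vertices.

Finally, fix $(x_1,x_2)$, and let $J$ be the set of $t\in[0,T]$ for which the
interval $x_1+tv_1+[0,\delta]$ contains an integer. Then
$|J|\leq(T|v_1|+2)\,\delta/|v_1|$. The parallelogram meets an edge parallel
to the second axis only if $x_3+tv_3\in\Z$ for some $t\in J$. Since $x_3$ is
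uniformly distributed, this has conditional probability at most
\[
|v_3|\,|J|\leq |v_3|\big(\eta^2+2\delta/|v_1|\big),
\]
which is less than $1/2$ for small $\eta$ and large $k$. This proves
\eqref{eq: isolate}.

For $x\in E_k$ the boundary of $x+D$ is freely homotopic, in the complement
of the edges, to a small loop around $\sigma$. Transport along paths commutes
with $p$. So by Proposition \ref{prop: tripling}(1), the permutation
$m_{T,\delta e_1}(x)$ acts as a 3-cycle on some fiber of $p$. If
$z_0+z_1+z_2=0$, then
\[
|z_0-z_1|^2+|z_1-z_2|^2+|z_2-z_0|^2=3\big(|z_0|^2+|z_1|^2+|z_2|^2\big).
\]
Hence the integrand in Lemma \ref{lem: parallelogram} is at least $3\kappa$
almost everywhere on $E_k$. Keep $\eta$ fixed and let $k\to\infty$, so that
$\delta\to0$. That lemma and \eqref{eq: isolate} give $\kappa=0$.
\end{proof}

Propositions \ref{prop: rank two} and \ref{prop: rank three} prove Theorem
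\ref{thm: example}.

\begin{proof}[Proof of Theorem \ref{thm: intro}]
Let $\cQ=O_n\cap\{x\geq0,\ y\geq0\}$. The line $\{y=0,\ z=1\}$ contains an
edge of the bounding box of $\cQ\times[0,1]$, and meets this polycube in one
unit segment. The resulting tripling has two floors, with plans
$O_n\cap\{x\geq0\}$ and $\cQ$. The line $\{x=0,\ z=2\}$ contains an edge of
its bounding box and again meets it in one unit segment. Tripling once more
gives the four floors in \eqref{eq: floors}. So $\cP_n$ is admissible, and it
has optimal dynamics by Theorem \ref{thm: example}.

The polyhedra $\cP_n$ are pairwise non-similar. Each has reflex edges on both
of the lines just mentioned, whereas the reflex edges of a prism are
parallel. For $n\geq2$ there are vertical reflex edges as well. In this case
the linear part of an affine automorphism of $M_{\cP_n}$ permutes the three
coordinate axes. It also preserves the group of periods of closed curves,
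which is a finite index subgroup of $(2\Z)^3$. So it permutes the six
primitive vectors of this lattice which lie on the axes, and the Veech group
is finite.
\end{proof}

\begin{remark}
Theorem \ref{thm: example} also classifies invariant measures. By Birkhoff's
theorem, an ergodic invariant probability measure carried by the infinite
trajectories of an admissible polycube is the normalized Lebesgue measure on
the closure of one of them.
\end{remark}

\section{Partitioned boxes in every dimension}

In this section we prove Theorem \ref{thm: boxes}. The unfolding is now a
double cover of $\T^d$. Two branch points which collide cancel each other,
and we have to make sure that they cannot all cancel at once. This is the
purpose of the following lemma.

\begin{lem}\label{lem: cosets}
For every $m$ there is $C$ with the following property. Let $G$ be an abelian
group and let $I$ be a nonempty set of at most $m$ indices. For $i\in I$ let
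$K_i\subset G$ be a finite subgroup, and let $y_i,z_i\in G$ be such that
$z_i-y_i$ has order $p_i$ in $G/K_i$. If the $p_i$ are distinct primes larger
than $C$, then some point of $G$ lies in an odd number of the cosets
$y_i+K_i,\ z_i+K_i$ $(i\in I)$.
\end{lem}

\begin{proof}
Set $b_0=1$, $b_{j+1}=4m\,b_j^{\,m}$ and $C=b_m^{\,m^2}$. Suppose that every
point lies in an even number of the cosets. Let $K_1$ have the largest order
among the $K_i$, and put $N_i=[K_1:K_1\cap K_i]$. Since $N_1=1$, there is
$j<m$ such that no $N_i$ lies in $(b_j,b_{j+1}]$. Let
\[
J=\{i\in I:N_i\leq b_j\},\qquad K=\bigcap_{i\in J}K_i,\qquad
L=\sum_{i\in J}K_i .
\]
For $i\in J$ we have $[K_i:K]\leq[K_1:K]\leq b_j^{\,m}$, and so $[L:K]\leq C$.

If $i\notin J$, a coset of $K_i$ meets a coset of $K$ in at most
$|K_1\cap K_i|<|K|/(4m)$ points. So every coset of $K$ contains a point which
lies in none of the given cosets with $i\notin J$. The given cosets with
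$i\in J$ are unions of cosets of $K$. It follows that they by themselves
cover every point an even number of times.

Consider the graph in $G/L$ with one edge from $y_i$ to $z_i$ for each
$i\in J$. Since $p_i>[L:K_i]$, the element $z_i-y_i$ still has order $p_i$ in
$G/L$. No vertex has degree one, since the corresponding coset would be
disjoint from all the others with index in $J$. So the graph has a cycle.
This gives a relation $\sum\pm(z_i-y_i)=0$ in $G/L$ over a nonempty set of
indices, which is impossible for elements of distinct prime orders.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boxes}(1)]
Take $C$ from Lemma \ref{lem: cosets} with $m=d-1$, and let $a_i=1/p_i$. If
$v_d=0$ the partition is never crossed, and the Kronecker--Weyl theorem
applies. If $v$ has rank one, infinite trajectories are periodic. In the
remaining case we may renumber the coordinates so that $v_1/v_d$ is
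irrational. We will show that the flow on $S\times F$ is then ergodic for
every slice $S$, which suffices by Lemma \ref{lem: Furstenberg}.

Let $\varphi$ be a bounded invariant function. The flow on $S$ is ergodic, so
after subtracting a constant we may assume that $\varphi(x,1)=-\varphi(x,0)$
and that $|\varphi|$ is constant. To conclude that $\varphi=0$, by Lemma
\ref{lem: parallelogram} it is enough to find a sequence of pairs $(T,h)$
with $h\to0$ for which $m_{T,h}(x)$ is nontrivial with probability bounded
below.

The coordinates $x_1,x_d$ are linearly independent on the tangent space of
$H$. Choose $e$ in this space with $e_d=0$ and $e_1\neq0$ (here $e_i$ denotes
the $i$-th coordinate of $e$), and take $h=\delta e$. By \eqref{eq: cocycle},
for almost every $x\in S$ the monodromy is nontrivial exactly when
$\sum N_i(x)$ is odd. The sum is over the $i$ with $e_i\neq0$, and $N_i(x)$
is the number of times the parallelogram $x+[0,T]v+[0,\delta]e$ meets
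\[
W_i=\{x_d=0,\ x_i=\pm a_i\}.
\]

Let $H_0$ be the identity component of $H\cap\{x_1=x_d=0\}$, and let
$G=H/H_0$. This is a two dimensional torus, in which $v$ and $e$ project to a
basis and $\R v$ is dense. Choosing a base point in $S$, we identify $S/H_0$
with $G$ and write $\bar x$ for the image of $x$. Let $I$ be the set of $i$
such that $e_i\neq0$ and $x_i$ vanishes on $H_0$. Then $1\in I$.

For $i\in I$, the pair $(x_i,x_d)$ defines a surjective homomorphism
$G\to\T^2$ with finite kernel $K_i$. Hence $W_i\cap S$ is the preimage of a
set $Y_i\subset G$ consisting of two cosets of $K_i$. Their difference has
order $p_i$ in $G/K_i$, since $2a_i$ has order $p_i$ in $\R/2\Z$.

Apply Proposition \ref{prop: basics}(a) to $G$, and regard the $A_k$ as
isomorphisms $G\to\R^2/\Z^2$. Each $Y_i$ is a translate of a finite set of
torsion points. Passing to a subsequence, we may assume that all the $A_k$
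agree on the finite group generated by these points and the $K_i$, and that
$A_kY_i$ converges to a set $Y_i^\infty$ for each $i\in I$. These limits
satisfy the hypotheses of Lemma \ref{lem: cosets}. So there is a point $z$
which lies in an odd number of them.

Put $T=\eta T_k$ and $\delta=\eta/T_k$. The images under $A_k$ of the
parallelograms $[0,T]v+[0,\delta]e$ converge to a nondegenerate parallelogram
$D_\infty$. Take $\eta$ so small that $D_\infty$ embeds in $\R^2/\Z^2$ and no
translate of it contains two distinct points of $\bigcup Y_i^\infty$. Then
\begin{equation}\label{eq: odd}
\liminf_{k\to\infty}\ \operatorname{Prob}\Big(\sum_{i\in I}N_i(x)
\text{ is odd}\Big)\geq\operatorname{area}(D_\infty)>0,
\end{equation}
as one sees by considering the translates of $D_\infty$ which contain $z$ in
their interior. The event in \eqref{eq: odd} depends only on $\bar x$.

Now fix $\bar x$, and let $j\notin I$ with $e_j\neq0$. The coordinate $x_d$
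is determined by $\bar x$, while $x_j$ is uniformly distributed, being
nonconstant on $H_0$. The parallelogram meets the wall in at most $T|v_d|+1$
segments, and each of them meets $W_j$ with conditional probability at most
$\delta|e_j|$. So the conditional probability that $N_j(x)\neq0$ for some
such $j$ is at most
\[
(\eta^2|v_d|+\delta)\sum_j|e_j| .
\]
This is less than $1/2$ for small $\eta$ and large $k$. Together with
\eqref{eq: odd}, it gives the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boxes}(2)]
We follow Veech \cite{V69}. Choose an irrational $\alpha$ and positive
integers $q_k\to\infty$ such that the fractional parts
$\eta_k=\{q_k\alpha\}$ satisfy $\sum q_k\eta_k<1/2$. An interval of length
$2\eta_k$ in $\R/\Z$ is the disjoint union of an interval $J$ of length
$\eta_k$ and its translate $J+q_k\alpha$. Modulo $2$, its indicator function
therefore equals $\psi(u)+\psi(u+\alpha)$, where
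\[
\psi=\sum_{j=1}^{q_k}\one_{J+j\alpha}
\]
is supported on a set of measure at most $q_k\eta_k$. Let $t$ be the sum of
$2\eta_k$ over any set of indices. Placing these intervals end to end and
using the Borel--Cantelli lemma, we find that $\one_{[0,t)}$ is a measurable
coboundary modulo $2$. There are uncountably many such $t$, so we may assume
that none of $t,\ t+a,\ t-a$ lies in $\Z\alpha+\Z$.

Take $v=(\alpha,\alpha,1)$ and the slice $S=\{x_2=x_1-2t\}$. In the
coordinate $u=x_1/2$, the return map to the wall is
$(u,c)\mapsto(u+\alpha,\,c+\chi(u))$, where by \eqref{eq: cocycle}
\[
\chi=\one_{[-a/2,\,-a/2+t)}+\one_{[a/2,\,a/2+t)}\pmod 2 .
\]
Thus $\chi(u)=\Psi(u)+\Psi(u+\alpha)$ for some measurable
$\Psi:\R/\Z\to\Z/2\Z$. The graph of $\Psi$ is invariant, and almost every
trajectory starting on it is equidistributed with respect to Lebesgue measure
on the subset of $S\times F$ which the graph sweeps out.

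If $\cB(a,a)$ had optimal dynamics, this subset would be a finite union of
polygons up to a null set, and $\Psi$ would agree almost everywhere with a
step function. Then $\chi$ would have an even number of jumps on each orbit
of the rotation by $\alpha$. But $a$ is rational and not an integer, so by
the choice of $t$ the orbit of $a/2+t$ contains exactly one of the four jumps
of $\chi$. This is a contradiction.
\end{proof}

\end{document}
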